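# Limiting densities of minor-closed classes: computability and finite obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that computes the limiting density of any proper minor-closed graph class from its excluded minors. For every rational $\delta$, we show that there are only finitely many minimal minor-closed classes of limiting density at least $\delta$, and only finitely many of limiting density greater than $\delta$. Their excluded minors can be computed from $\delta$. This proves both conjectures of Kominatos, Mahmoud and Thilikos, who obtained such results up to density $3/2$. We also show that the set of limiting densities is decidable, and that its part below $3$ already has order type at least $\omega^\omega$.

## 1. Introduction

Graphs are finite and simple. For a minor-closed class $\mathcal F$, let $\mathrm{ex}(\mathcal F,n)$ be the maximum number of edges of an $n$-vertex member. If $\mathcal F$ is infinite and *proper* (it omits some graph), its *limiting density* is
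$$d(\mathcal F)=\lim_{n\to\infty}\mathrm{ex}(\mathcal F,n)/n .$$
Let $\mathbb L$ be the set of these numbers. Finite classes have limiting density $-\infty$. We write $\mathrm{excl}(\mathcal Z)$ for the class of graphs with no minor in $\mathcal Z$. The *obstructions* of $\mathcal F$ are the minor-minimal graphs outside it. They are finite in number [RS04].

### Previous results

Eppstein [E] proved that $\mathbb L$ is closed and well-ordered, with order type at least $\omega^\omega$. His accumulation points of order $i$ lie in $[i,\infty)$. McDiarmid and Przykucki [MP] determined $\mathbb L\cap[0,2]$.

Kapadia and Norin [KN] proved that $d(\mathcal F)$ is rational and is attained by a subclass of bounded pathwidth. They also proved that $\mathrm{ex}(\mathcal F,n)-d(\mathcal F)n$ is eventually periodic. Their derivation uses well-quasi-ordering and does not give an algorithm.

Kominatos, Mahmoud and Thilikos [KMT] determined the minimal classes of limiting density greater than $\delta$ for $\delta<3/2$, and those of limiting density at least $1$ or at least $3/2$. They deduced an algorithm that computes $d(\mathrm{excl}(\mathcal Z))$ when it is below $3/2$, and left decidability in general open. They conjectured that at every rational threshold there are finitely many minimal classes (Conjecture 6.1), whose obstructions have computably bounded size (Conjecture 6.2).

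### New results

A function is *elementary* if it is computable in time bounded by a tower of exponentials of fixed height.

**Theorem 1.** There is an algorithm that, given a finite nonempty set $\mathcal Z$ of graphs, computes $d(\mathrm{excl}(\mathcal Z))$. Its running time has an elementary bound.

**Theorem 2.** Let $\delta\ge0$ be rational. There are finitely many inclusion-minimal minor-closed classes of limiting density at least $\delta$, and every class of limiting density at least $\delta$ contains one of them. There is an algorithm that, given $\delta$, lists their obstruction sets. The same holds with "greater than" in place of "at least".

This proves both conjectures of [KMT]. It also shows that, for every fixed rational $\delta$, one can compare $d(\mathrm{excl}(\mathcal Z))$ with $\delta$ in linear time.

**Theorem 3.** There is an algorithm that, given a rational $\delta>0$, decides whether $\delta\in\mathbb L$ and computes $\sup(\mathbb L\cap[0,\delta))$ and $\min(\mathbb L\cap(\delta,\infty))$. In particular, it decides whether $\delta$ is an accumulation point of $\mathbb L$.

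**Theorem 4.** For every $m\ge1$, the number $3-\frac1{m+1}$ lies in the $m$-th derived set of $\mathbb L$. Hence $\mathbb L\cap[0,3)$ has order type at least $\omega^\omega$, and the order type of $\mathbb L$ is strictly greater than $\omega^\omega$.

### Method

We use the framework of patches from [KN], which originates with Norin and Thomas. Our structural tool, Theorem 5, is a version of the main structural theorem of [KN] with computable bounds. Its qualitative statement is due to Kapadia and Norin. Since we need the bounds, Section 5 gives a short proof from the Flat Wall Theorem.

Section 3 replaces the well-quasi-ordering arguments of [KN] by a finite-state argument. Section 4 shows that a threshold $\delta$ is always witnessed by a patch whose size depends only on $\delta$, and not on the class. Section 6 proves Theorem 4 by an independent construction.

## 2. Patches, sites and chains

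A *patch* of *width* $j\ge0$ is a graph $P$ with two sequences of *roots*, $L=(l_1,\dots,l_j)$ and $R=(r_1,\dots,r_j)$, each without repetitions, such that:

- $l_i=r_k$ only if $i=k$;
- no edge has both ends in $L$;
- $v(P):=|V(P)|-j\ge1$.

Put $e(P)=|E(P)|$ and $\rho(P)=e(P)/v(P)$. The vertices of $L\cap R$ are *fixed*, and all other vertices are *moving*. Vertices outside $L\cup R$ are *interior*. The patch is *linked* if it has $j$ disjoint paths, the $i$-th joining $l_i$ to $r_i$.

The *product* $PQ$ of two patches of equal width is obtained by identifying the right roots of $P$ with the left roots of $Q$, in order. It is a patch with the left roots of $P$ and the right roots of $Q$. Both $v$ and $e$ are additive under products. Omitting a linked factor from a product gives a minor of that product.

Let $\langle P\rangle$ be the class of minors of the graphs $P^k$, $k\ge1$. It has bounded pathwidth, and $d(\langle P\rangle)\ge\rho(P)$. Note that $P^k$ is a subgraph of $P^{k+1}$, and that non-consecutive factors of $P^k$ share only the fixed vertices.

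A *site* of a graph $G$ is a linked patch $P$ on a set $U\subseteq V(G)$, with $E(P)=E(G[U])\setminus E(G[L])$, such that:

- **(S1)** no interior vertex has a neighbour outside $U$;
- **(S2)** if $l_i\ne r_i$, then $l_i$ and $r_i$ have no common neighbour outside $U$.

Form $G/P$ by deleting the edges and interior vertices of $P$ and identifying each $l_i$ with $r_i$. This is a minor of $G$ because $P$ is linked. By (S1) and (S2), no other edge is lost, so
$$|V(G/P)|=|V(G)|-v(P),\qquad |E(G/P)|=|E(G)|-e(P).\tag{1}$$

A *chain* of length $m$ in $G$ is a sequence $P_1,\dots,P_m$ of sites of equal width such that no moving vertex of one lies in another, and $P_1\cdots P_m$ is a minor of $G$. Every nonempty subsequence of a chain is a chain.

**Theorem 5.** There are elementary functions $J(t)$ and $N(t,m)$ with the following property. For $t\ge3$, every $K_t$-minor-free graph with at least $N(t,m)$ vertices has a chain of length $m$ and width at most $J(t)$.

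We prove this in Section 5.

## 3. Computing the limiting density

In this section, $\mathcal F=\mathrm{excl}(\mathcal Z)$ is infinite, all graphs in $\mathcal Z$ have at most $z$ vertices, and $t\ge3$ satisfies $K_t\notin\mathcal F$. Put $J=J(t)$. Call a patch $P$ *tame* if $\langle P\rangle\subseteq\mathcal F$. The next lemma uses the idea of folios from [RS95].

**Lemma 6.** There is an elementary function $c=c(z,J)$ such that:

(a) a patch $P$ of width at most $J$ is tame if and only if $P^c\in\mathcal F$;

(b) a chain of width at most $J$ in a member of $\mathcal F$ has fewer than $c^2$ sites that are not tame.

*Proof.* A *reduct* of $P$ is a rooted graph obtained by deleting edges, deleting interior vertices, and contracting edges that have an interior end. The *type* of $P$ is the set of its reducts with at most $z$ interior vertices, up to isomorphism preserving the root labels. Let $c$ be an elementary upper bound on the number of types of width at most $J$.

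Suppose a product has a minor $H\in\mathcal Z$, and let $P$ be one of its factors. Fix a model of $H$. Inside $P$, delete the unused interior vertices. Then, as long as possible, contract an edge of $P$ that lies within a branch set and has an interior end. Each remaining interior vertex is a whole branch set, so at most $z$ remain.

Thus $H$ is still a minor when $P$ is replaced by any patch of the same type. Such replacements therefore do not affect membership in $\mathcal F$.

For (a), some $P^a$ and $P^b$ with $1\le a<b\le c+1$ have the same type. For $k>c$, it follows that $P^k\in\mathcal F$ if and only if $P^{k-(b-a)}\in\mathcal F$. Hence $P^c\in\mathcal F$ implies that all powers are in $\mathcal F$.

For (b), among any $c^2$ sites of the chain, some $c$ have the same type. Their product lies in $\mathcal F$. So $P^c\in\mathcal F$ for each $P$ among them, and these sites are tame. ∎

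**Proposition 7.** Let $N_0=N(t,c^2+2J+1)$. Then $d(\mathcal F)$ is the maximum of $\rho(P)$ over the tame linked patches of width at most $J$ with fewer than $N_0$ vertices.

*Proof.* Let $G\in\mathcal F$ have at least $N_0$ vertices. By Theorem 5 and Lemma 6(b), it has a tame site of width at most $J$. Choose such a site $P$ with as few vertices as possible.

Suppose $|V(P)|\ge N_0$. Then $G[V(P)]$ has a chain of length $c^2+2J+1$ and width at most $J$. At most $2J$ of its sites have a root of $P$ as a moving vertex. So the chain contains a tame site $P'$ whose moving vertices are all interior in $P$. These vertices have all their $G$-neighbours in $V(P)$, so $P'$ is a site of $G$. It is smaller than $P$, since it avoids the moving vertices of the other sites. This contradiction gives $|V(P)|<N_0$.

In particular, the maximum in the statement exists. Call it $\rho^*$. By (1) and induction, every $G\in\mathcal F$ satisfies
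$$|E(G)|\le\rho^*|V(G)|+\binom{N_0}{2}.$$
Conversely, subgraphs of the powers of a maximizing patch give $\mathrm{ex}(\mathcal F,n)\ge\rho^*(n-N_0)$. ∎

*Proof of Theorem 1.* If $\mathcal Z$ contains an edgeless graph, the class is finite. Otherwise it is infinite. In that case take $t=\max(z,3)$ and list the linked patches of width at most $J$ with fewer than $N_0$ vertices. Test each for tameness using Lemma 6(a), and output the largest $\rho(P)$ among the tame ones. Exhaustive search performs all these steps in elementary time. ∎

## 4. Finitely many minimal classes

The size bound in Proposition 7 depends on the excluded minors. We now remove this dependence. Fix $\delta=p/q\ge0$, with $p$ and $q\ge1$ integers, and put
$$s=\lfloor\delta\rfloor+1,\qquad t=3s+1,\qquad J=J(t),\qquad m=pJ+qJ^2+2.$$
Then
$$(m-1)/q>\delta J+J^2.\tag{2}$$
The *weight* of a patch is $w(P)=e(P)-\delta v(P)$. It is an integer multiple of $1/q$.

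**Proposition 8.** Let $b(\delta)=\max\{N(t,m+2J),\,2s+1\}$. A proper minor-closed class $\mathcal F$ has $d(\mathcal F)\ge\delta$ if and only if it contains $\langle P\rangle$ for some patch $P$ with at most $b(\delta)$ vertices and $w(P)\ge0$. The same holds with $d(\mathcal F)>\delta$ and $w(P)>0$.

*Proof.* Sufficiency is immediate. For necessity, call a patch *heavy* if $w\ge0$ in the first case, or if $w>0$ in the second.

If $\mathcal F$ contains every $K_{s,n}$, take the star $K_{1,s}$ with its leaves as fixed roots. If $\mathcal F$ contains all disjoint unions of copies of $K_{2s+1}$, take $K_{2s+1}$ with no roots. Both patches have $\rho=s>\delta$. So assume that neither situation occurs.

*Step 1: excluding a clique whose size depends only on $\delta$.* By the Graph Minor Theorem and Proposition 7, there is a heavy linked patch $P$ with $\langle P\rangle\subseteq\mathcal F$. Let $A$ be its set of fixed vertices.

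Each nontrivial linking path lies in one component of $P-A$. Hence each component $D$, together with its neighbours in $A$, forms a linked patch $P_D$ with $\langle P_D\rangle\subseteq\langle P\rangle$. The weights of these patches sum to $w(P)$, so one of them is heavy. We may therefore assume that $P-A$ is connected and that every vertex of $A$ has a neighbour in it.

Contracting alternate copies of $P-A$ shows that $K_{|A|,n}\in\mathcal F$ for all $n$. Thus $|A|<s$.

If some $P^k$ had a $K_t$ minor, then $P^k-A$ would have a $K_{2s+1}$ minor. Higher powers would then have arbitrarily many disjoint such minors, contrary to our assumption. Hence $K_t\notin\langle P\rangle$.

*Step 2: bounding the width.* Apply Proposition 7 to the class $\langle P\rangle$, with this value of $t$. We obtain a heavy patch $Q$ of width at most $J$ with $\langle Q\rangle\subseteq\langle P\rangle$. Among all such patches, linked or not, choose $Q$ with the fewest vertices.

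*Step 3: bounding the size.* Suppose $|V(Q)|\ge N(t,m+2J)$. Apply Theorem 5 to the graph $Q$, and discard the sites that have a root of $Q$ as a moving vertex. We obtain a chain $P_1,\dots,P_m$ of width at most $J$ whose moving vertices are all interior in $Q$.

Each $Q/P_i$ is a patch with the same roots as $Q$; it still has an interior vertex, since $m\ge2$. It is a reduct of $Q$, so $\langle Q/P_i\rangle\subseteq\langle Q\rangle$. Its weight is $w(Q)-w(P_i)$ by (1). By minimality it is not heavy. Therefore $w(P_i)\ge1/q$ for every $i$.

The graph $H=P_1\cdots P_{m-1}$ is a minor of $Q$ with fewer vertices than $Q$, and
$$|E(H)|-\delta|V(H)|\ge(m-1)/q-\delta J>J^2.$$

Fix a model of $H$ in $Q$. Let $S$ be the set of vertices of $H$ whose branch sets contain a fixed vertex of $Q$. Then $|S|\le J$. Delete the edges of $H$ within $S$, and take $S$ as both the left and the right roots. The result $H'$ has positive weight. In particular, it has an edge and hence a vertex outside $S$, so it is a patch.

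Use this model in each odd-numbered factor of $Q^{2k}$. For a vertex of $S$, its $k$ branch sets share a fixed vertex, so their union is connected. Apart from these overlaps, all the branch sets are disjoint. Thus $(H')^k$ is a minor of $Q^{2k}$.

So $H'$ is heavy, has width at most $J$, and satisfies $\langle H'\rangle\subseteq\langle Q\rangle$. This contradicts the choice of $Q$. ∎

*Proof of Theorem 2.* By Proposition 8, the minimal classes are exactly the minimal members of the finite family
$$\{\langle P\rangle:\ P\text{ is heavy and }|V(P)|\le b(\delta)\},$$
and every class meeting the threshold contains one of them.

Courcelle and Sénizergues [CS] proved that the obstruction set of a minor-closed class given by a hyperedge-replacement grammar can be computed from the grammar. The powers of $P$ are generated by such a grammar. So is their minor closure, effectively: taking minors is a monadic second-order transduction, and hyperedge-replacement sets are effectively closed under these transductions [CE].

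It does not matter whether multiple edges are allowed in this step. A minor-minimal simple graph containing a multigraph $F$ has $O(|V(F)|+|E(F)|)$ vertices. Indeed, its branch sets are trees with at most $2|E(F)|$ leaves in total, and it has no long path of degree-two vertices.

We can thus compute the obstructions of every $\langle P\rangle$ in the family. Finally, $\mathcal F\subseteq\mathcal F'$ holds exactly when every obstruction of $\mathcal F'$ has an obstruction of $\mathcal F$ as a minor. So we can select the minimal members. ∎

For the linear-time claim, note that $\langle P\rangle\subseteq\mathrm{excl}(\mathcal Z)$ exactly when no member of $\mathcal Z$ lies in $\langle P\rangle$. Membership in a fixed minor-closed class of bounded treewidth can be tested in linear time [CE].

*Proof of Theorem 3.* The *density* of a non-null graph is $|E|/|V|$. Let $\mathcal S_\le$ be the class of graphs whose non-null minors all have density at most $\delta$. Define $\mathcal S_<$ in the same way with strict inequality. Both classes are closed under disjoint unions.

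We first bound their obstructions. An obstruction $G$ of either class has no $K_t$ minor, since otherwise $K_{2s+1}$ would be a proper minor of density greater than $\delta$.

Suppose $|V(G)|\ge N(t,m)$, and take a chain $P_1,\dots,P_m$ of width at most $J$. Minimality and (1) give $w(P_i)\ge1/q$ for all $i$. By (2), $P_1\cdots P_{m-1}$ is then a proper minor of density greater than $\delta$, a contradiction. So both obstruction sets are computable. By Theorem 1, so are $d(\mathcal S_\le)$ and $d(\mathcal S_<)$.

A graph is *density-minimal* if all its non-null proper minors have smaller density. By [E, Theorems 19 and 20], $\mathbb L$ is well-ordered and is the closure of the set of densities of these graphs. Each element of $\mathbb L$ is therefore such a density or an increasing limit of them. Also, every non-null graph has a density-minimal minor that is at least as dense. It follows that
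$$d(\mathcal S_\le)=\max(\mathbb L\cap[0,\delta]),\qquad d(\mathcal S_<)=\sup(\mathbb L\cap[0,\delta)).$$

Finally, the obstructions of $\mathcal S_\le$ are density-minimal. Every density-minimal graph of density greater than $\delta$ has one of them as a minor. Hence $\min(\mathbb L\cap(\delta,\infty))$ is the least density of an obstruction of $\mathcal S_\le$. ∎

## 5. Proof of Theorem 5

Throughout this section, $G$ is $K_t$-minor-free, and
$$h=2t+1201,\qquad n=1202(t^3+3m)+1.$$

An $n\times h$ *board* in $G$ with *apex set* $A$ is a family of disjoint nonempty connected sets $B(x,y)\subseteq V(G)\setminus A$, for $(x,y)\in[n]\times[h]$. These sets are called *cells*, and must satisfy:

- **(B1)** cells that are adjacent in the $n\times h$ grid are joined by an edge;
- **(B2)** if $1<x<n$ and $1<y<h$, then every neighbour of $B(x,y)$ lies in $A$ or in a cell $B(x',y')$ with $|x-x'|\le1$ and $|y-y'|\le1$.

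The cells covered by (B2) are called *inner*.

### 5.1 From a board to a chain

**Lemma 9.** If $G$ has an $n\times h$ board with apex set $A$, then it has a chain of length $m$ and width at most $|A|+3$.

*Proof.* Place $t^3+3m$ square *windows* of $1201\times1201$ cells side by side. Leave a spare column between consecutive windows and at each end. Leave $t$ rows above the windows and $t$ rows below.

Within a window, use coordinates in $[-600,600]^2$. Its *core* $G_0$ is the subgraph induced by the cells in $[-5,5]^2$. Fix a vertex $o\in B(0,0)$. For $-2\le i\le2$, choose a *terminal* in $B(5,i)$ that has a neighbour in $B(6,i)$. The five terminals inherit a cyclic order from the boundary of the core.

**Routing.** The 44 horizontal and vertical rays of cells leading from the core to the boundary of the window are its *spokes*. We claim that at most four terminals can be joined to the outer ends of any prescribed distinct spokes, disjointly and outside the core, provided the assignment preserves cyclic order.

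Each square ring around the core allows one path to advance to the next spoke, if that spoke is free, while the other paths go straight out. Unroll the cyclic order so that the targets are in the same order as the paths, and each path must advance fewer than $3\cdot44$ steps. An unfinished path can be blocked only by another unfinished path. As there are free spokes, some unfinished path can always advance. Thus 528 rings suffice, which proves the claim.

**Crossed windows.** Call a window *crossed* if its core contains two disjoint paths whose ends are four terminals and alternate in the cyclic order. We claim that fewer than $t^3$ windows are crossed.

In a crossed window, route these four ends to the cells $(\pm1,\pm600)$. Suppose $t^3$ windows are crossed. Using the spare columns and the rows above and below, we obtain the following minor: a grid with $2t$ rows and $t^3+1$ columns, with both diagonals added in every square between the two middle rows.

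Run $t$ disjoint paths through this grid from left to right, along consecutive rows. Within $t$ columns, we can shift them so that any chosen consecutive pair occupies the two middle rows. That pair is then adjacent, and the next diagonals interchange it. Reversing the order of the paths by $\binom t2$ interchanges makes every pair adjacent. Since $(t+1)\binom t2\le t^3$, this gives a $K_t$ minor, a contradiction.

**Pockets.** Fix a window that is not crossed. For $k\ge2$, let $\Theta_k$ consist of two adjacent *spine* vertices and $k-2$ *pages*, each adjacent to both spine vertices. Let $\Theta_1=K_1$. Any vertex of $\Theta_k$ can be contracted into a suitable neighbour to give $\Theta_{k-1}$.

A *pocket* is a pair $(U,X)$, with $\emptyset\ne X\subseteq U\subseteq V(G_0)$, such that:

- $U$ is connected and contains $o$;
- $U\setminus X$ contains no terminal and has no neighbour in $G_0-U$;
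- $G_0[U]$ has a model of $\Theta_{|X|}$ in which each branch set contains exactly one vertex of $X$, its *root*.

The pocket is *linked* if $G_0-(U\setminus X)$ has $|X|$ disjoint paths from $X$ to the terminals. We need three facts.

*(i) If $(U,X)$ is not linked, there is a pocket $(U',X')$ with $U\subseteq U'$ and $|X'|<|X|$.*

By Menger's theorem, $G_0-(U\setminus X)$ has a separation $(V_1,V_2)$ of order less than $|X|$, with $X\subseteq V_1$ and all terminals in $V_2$. Choose one of minimum order and put $X'=V_1\cap V_2$. There are $|X'|$ disjoint paths in $V_1$ from $X$ to $X'$, each meeting $X$ only in its first vertex. Since $G_0$ is connected, $X'\ne\emptyset$.

Let $U'$ be the component of $G_0[U\cup V_1]$ containing $U$. One at a time, merge each branch set whose root starts none of the paths into a suitable neighbouring branch set. Then extend the remaining branch sets along the paths. This gives the required model of $\Theta_{|X'|}$, and $(U',X')$ is a pocket.

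*(ii) A linked pocket has $|X|\le4$. If $|X|=4$, the terminals linked to its spine roots alternate with those linked to its page roots.*

Otherwise there are spine roots $u,v$ and page roots $x,y$ whose terminals occur in the cyclic order $u,x,y,v$. The union of the branch sets of $u$ and $y$ is connected, as is the union of those of $x$ and $v$. Together with the linking paths, these two disjoint sets show that the window is crossed.

*(iii) If $|X|\le4$, then $U$ lies in the cells of $[-3,3]^2$.*

The rows and columns of the core that avoid $X$ form a connected set. This set contains a terminal, because the five terminals lie in different rows. It therefore avoids $U$. So $U$ meets at most four rows and four columns. Since $U$ is connected and contains $o$, (B2) gives the claim.

**Finding a site.** The pair $(\{o\},\{o\})$ is a pocket. Among pockets with $|X|\le4$, choose one with $|U|$ maximum and, subject to this, $|X|$ minimum. It is linked by (i).

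If $X=\{u\}$, then by (iii) the vertex $u$ has a neighbour $v$ in $G_0-U$. The pocket $(U\cup\{v\},\{u,v\})$ would be larger. So $|X|\ge2$. Let $u,v$ be the spine roots.

Suppose $u$ and $v$ have a common neighbour $y$ in $G_0-U$. Adding $y$ as a page gives a pocket $(U\cup\{y\},X\cup\{y\})$. By maximality it has five roots, so by (ii) it is not linked. Now (i) gives a pocket contradicting maximality. Hence there is no such $y$.

By (iii) and (B2), all neighbours of $U$ in $G$ lie in $V(G_0)\cup A$. Therefore $U\cup A$ is the vertex set of a site with
$$L=(u,\ X\setminus\{u,v\},\ A),\qquad R=(v,\ X\setminus\{u,v\},\ A).$$
The two spine branch sets supply the path from $u$ to $v$. The width is at most $|A|+3$.

**Forming the chain.** Choose $m$ uncrossed windows with the same value of $|X|\in\{2,3,4\}$. In each, route $u$ to the middle left spoke and $v$ to the middle right spoke. Route a first page root, if there is one, to the top, and a second to the bottom. By (ii), this assignment preserves cyclic order after we interchange $u$ and $v$, or the two page roots, if necessary.

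Join consecutive chosen windows along the middle row. Join all top paths using the row above the windows, and all bottom paths using the row below. Contracting these connections gives the product of the $m$ sites. Their moving vertices lie in different cores, so they form a chain. ∎

### 5.2 Large treewidth

We use the Flat Wall Theorem [RS95], in the form of [KTW, Theorem 1.5], together with the polynomial grid theorem [CC]. They give a polynomial $T(t,r)$ with the following property.

> If a $K_t$-minor-free graph $G$ has treewidth greater than $T(t,r)$, then there are a set $A$ of at most $a(t)=12288t^{24}$ vertices, an $r$-wall $W$, and a set $Y$ with $V(W)\subseteq Y\subseteq V(G)\setminus A$, such that:
>
> - every vertex of $Y$ off the outer cycle of $W$ has all its neighbours in $Y\cup A$;
> - $G[Y]$ has no two disjoint paths joining the two pairs of diagonally opposite corners of $W$.

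The last condition follows from flatness by the easy direction of the two-paths theorem [KTW, Theorem 1.3].

Take $r=\max(n,h)$ and $T=T(t,r)$, and suppose $G$ has treewidth greater than $T$. We may assume that $G[Y]$ is connected.

Partition $W$ in the usual way into the cells of an $r\times r$ grid model. The outer cycle lies in boundary cells, and the corners lie in corner cells. Grow these connected cells until they partition $Y$.

To prove (B2), it suffices to exclude an edge from an inner cell $(x,y)$ to a cell $(x',y')$ that differs by at least two in some coordinate. By symmetry, assume $x'\ge x+2$ and $y'>1$.

Join the corner cell $(1,r)$ to $(r,1)$ by following the top row to column $x+1$, descending that column, and then following the bottom row. The two rectangles
$$[1,x]\times[1,r-1]\quad\text{and}\quad[x+2,r]\times[2,r]$$
avoid this path, contain the other two corners, and are joined by the supposed edge. This gives the two forbidden paths.

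So the cells form a board, and any $n\times h$ subrectangle is also a board. Lemma 9 gives a chain of length $m$ and width at most $a(t)+3$.

### 5.3 Small treewidth

Now suppose $G$ has treewidth at most $T$. Call separations $(C_i,D_i)$ *nested* if $C_i\subsetneq C_{i+1}$ and $D_i\supseteq D_{i+1}$. Write $X_i=C_i\cap D_i$. The next lemma is standard.

**Lemma 10.** If $|V(G)|$ exceeds an elementary function of $T$ and $k$, then $G$ has nested separations $(C_i,D_i)$, $0\le i\le k$, of a common order $j\le T+1$, and $j$ disjoint paths from $X_0$ to $X_k$.

*Proof.* Take a tree-decomposition of width at most $T$ in which no bag is contained in an adjacent bag. Its tree has a long path or a node of large degree. Cutting along the path, or adding the branches at that node one at a time, gives $(k+1)^{T+2}$ nested separations of order at most $T+1$.

We show by induction on $p$ that $(k+1)^{p+1}$ nested separations of order at most $p$ suffice. Divide them into consecutive blocks of $k+1$.

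If some block has $p$ disjoint paths from its first separator to its last, all its separations have order $p$, and we are done. This always happens when $p=0$. Otherwise, Menger's theorem gives a separation of order less than $p$ between the first and last members of each block. These $(k+1)^p$ separations are nested, and induction applies. ∎

Each of the $j$ paths meets each $X_i$ exactly once, in order. Colour a pair $i<i'$ by the following data:

- the set of paths whose segment from $X_i$ to $X_{i'}$ is a single vertex;
- the graph $\Gamma$ whose vertices are the $j$ paths, with two adjacent if they are joined in $G[D_i\cap C_{i'}]$ by a path whose interior avoids all $j$ paths.

The number of colours is at most $2^{(T+1)^2}$. Put $k=\max\{2n,\,2^{T+1}(m+t)\}$. By Lemma 10 and Ramsey's theorem, there is an elementary $N(t,m)$ such that $|V(G)|\ge N(t,m)$ gives a sequence indexed by $0,\dots,k$ in which all pairs have the same colour.

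Truncate the paths at $X_0$ and $X_k$, and let $A_0$ be the set of one-vertex paths. Distinct separators intersect exactly in $A_0$. Define the *slices* $S_i=G[D_{i-1}\cap C_i]$. Non-consecutive slices also intersect exactly in $A_0$. Below we use the fact that $K_{t,t}$ has a $K_t$ minor.

**Case 1: all the paths have one vertex.** The graphs $S_i-A_0$ are nonempty and are unions of components of $G-A_0$. So $G-A_0$ has at least $k$ components. At least $m+t$ of them have the same neighbourhood $A\subseteq A_0$, and hence $|A|<t$. Any $m$ of these components, each with $A$ as its fixed roots, form a chain.

Otherwise, let $\Gamma_0$ be a component of $\Gamma-A_0$, and let $A$ be its set of neighbours in $A_0$. Let $M_i$ be the component of $S_i-A_0$ containing the segments of the paths in $\Gamma_0$. It meets no other path, and its neighbourhood in $A_0$ is exactly $A$. The sets $M_1,M_3,\dots$ are disjoint and connected, so $|A|<t$.

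Put $\ell=3t(h+1)$.

**Case 2: $|V(\Gamma_0)|\le t^{\ell+1}$.** Make $M_i\cup A$ into a linked patch $P_i$. Its left and right roots are its vertices in $X_{i-1}$ and $X_i$, ordered by their paths. Its edges are the induced edges not within the left roots.

Condition (S1) is immediate. For (S2), let $l$ and $r$ be the left and right ends of a nontrivial segment. Since $l\notin D_i$ and $r\notin C_{i-1}$, any common neighbour lies in $S_i$, and hence in $M_i\cup A$.

Contracting the intervening path segments shows that $P_1,P_3,\dots,P_{2m-1}$ is a chain. Its width is at most $t^{\ell+1}+t$.

**Case 3: $|V(\Gamma_0)|>t^{\ell+1}$.** We first show that $\Gamma_0$ has no subtree with $t$ or more leaves. Given such a tree, consider in each odd slice the segments of its non-leaves, together with the interiors of paths representing its edges. They form a connected set adjacent to every leaf path. These sets and the leaf paths give a $K_{t,t}$ minor.

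Thus $\Gamma_0$ has maximum degree less than $t$, and so contains a shortest path of length $\ell$. Fewer than $3t$ internal vertices of this path have a neighbour off it. Otherwise, choose $t$ of them at pairwise distance at least three. Their neighbours off the path are distinct, giving a subtree with at least $t$ leaves.

Hence $\Gamma_0$ has an induced path $Q_1,\dots,Q_h$ all of whose vertices have degree two in $\Gamma_0$.

For $(x,y)\in[n]\times[h]$, define the *initial cell* $(x,y)$ to be the segment of $Q_y$ from $X_{2x-2}$ to $X_{2x}$, without its first vertex. Call each component of a slice minus the $j$ paths a *piece*. All neighbours of a piece lie in its slice. If a piece has a neighbour in an initial cell, add the piece to one such cell. We verify that the resulting cells form a board with apex set $A$.

Horizontal adjacency follows from the paths $Q_y$. For vertical adjacency, $Q_y$ and $Q_{y+1}$ are joined in $S_{2x}$ by an edge or through a piece. Such a piece attaches to no third nontrivial path, since $Q_y$ and $Q_{y+1}$ lie in no triangle of $\Gamma_0$. It was therefore added to cell $(x,y)$ or $(x,y+1)$. This proves (B1).

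Every edge leaving an inner cell $(x,y)$ lies in $S_{2x-1}$, $S_{2x}$ or $S_{2x+1}$. Within that slice, an edge or a piece can connect $Q_y$ only to itself, to $Q_{y-1}$, to $Q_{y+1}$, or to $A$. Every piece adjacent to the cell has been assigned to some cell. This proves (B2).

Lemma 9 now gives a chain of width at most $t+2$.

In all cases Theorem 5 holds with
$$J(t)=\max\{a(t)+3,\ t^{\ell+1}+t\},$$
which does not depend on $m$. ∎

## 6. Accumulation points of every finite order below 3

We define *gadgets* recursively. Each has two adjacent roots, and $K_2$ is a gadget.

Given gadgets $X,Y$ and an integer $m\ge0$, form the gadget $[X,Y]_m$ as follows. Take a triangle $abc$. Glue $X$ to $ac$ and $Y$ to $cb$ along their root edges. Add $m$ vertices, each adjacent exactly to $a,b,c$. The roots are $a$ and $b$.

For $2<x<3$, define
$$\operatorname{val}_x(X)=|E(X)|-1-x(|V(X)|-2),\qquad c_m(x)=x-2-m(3-x).$$
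Counting vertices and edges gives
$$\operatorname{val}_x([X,Y]_m)=\operatorname{val}_x(X)+\operatorname{val}_x(Y)-c_m(x).\tag{3}$$

Declare $K_2$ to be *$x$-good*. Declare $[X,Y]_m$ to be $x$-good if $X$ and $Y$ are $x$-good and both have value at least $c_m(x)$. In that case, by (3), its value is at least the value of each of $X$ and $Y$.

When $x$ decreases, values do not decrease and each $c_m(x)$ decreases. So an $x$-good gadget is $x'$-good whenever $2<x'\le x$.

**Lemma 11.** If $Z$ is $x$-good and $\operatorname{val}_x(Z)\le x-2$, then every minor $H$ of $Z$ satisfies $|E(H)|\le x|V(H)|$.

*Proof.* Since $Z$ is connected, each non-null minor is a spanning subgraph of a quotient $Z/\pi$, where $\pi$ partitions $V(Z)$ into connected parts. Call a part *free* if it contains no root. Let $\sigma(Z,\pi)$ be the number of edges of $Z/\pi$ incident with a free part, minus $x$ times the number of free parts.

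We prove by induction that $\sigma\le\operatorname{val}_x(Z)$ if the roots lie in different parts, and that $\sigma\le0$ otherwise. This is clear for $K_2$.

Let $Z=[X,Y]_m$. Since $ac$ and $cb$ are edges, $\pi$ restricts to partitions of $X$ and $Y$ into connected parts. Both gadgets have value at most $x-2$, so induction applies to them.

Suppose $a,b,c$ lie in $k$ parts. Each of the $m$ added vertices contributes $k-x$ if it is a part by itself, and contributes nothing otherwise. This contribution can be positive only when $k=3$. There are four cases.

- If $k=3$, then $\sigma\le2-x+\operatorname{val}_x(X)+\operatorname{val}_x(Y)+m(3-x)=\operatorname{val}_x(Z)$.
- If $k=2$ and $a,b$ lie in different parts, then the roots of $X$ or of $Y$ are merged. Hence $\sigma\le\max\{\operatorname{val}_x(X),\operatorname{val}_x(Y)\}\le\operatorname{val}_x(Z)$.
- If $k=2$ and $a,b$ lie in the same part, then $\sigma\le1-x+2(x-2)=x-3<0$.
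- If $k=1$, then $\sigma\le0$.

This completes the induction. Restoring the root parts gives
$$|E(Z/\pi)|-x|V(Z/\pi)|\le\max\{(x-2)+1-2x,\ -x\}<0.\qquad∎$$

*Proof of Theorem 4.* Let $E_m$ be the set of $x\in(2,3)$ for which some $x$-good gadget has value exactly $c_m(x)$.

Given $x\in E_m$ and such a gadget $X$, put $X_0=X$ and $X_{k+1}=[X_k,X]_m$. By (3), every $X_k$ is $x$-good and has value $c_m(x)\le x-2$. Thus $|E(X_k)|=x|V(X_k)|+O(1)$ as $k\to\infty$. By Lemma 11, the class of minors of the graphs $X_k$ has limiting density exactly $x$. Hence $E_m\subseteq\mathbb L$.

Now suppose $m\ge1$. Put $n_k=|V(X_k)|-2$ and
$$x_k=x-\frac{3-x}{n_k+m}.$$
Then $x_k$ increases strictly to $x$. For large $k$ we have $x_k>2$, the gadget $X_k$ is $x_k$-good, and
$$\operatorname{val}_{x_k}(X_k)=c_m(x)+n_k(x-x_k)=c_m(x)+(3-x)-m(x-x_k)=c_{m-1}(x_k).$$
So $x_k\in E_{m-1}$. Every point of $E_m$ is therefore an accumulation point of $E_{m-1}$. By induction, $E_m$ lies in the $m$-th derived set of $\mathbb L$.

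For $m\ge1$ and $x=3-\frac1{m+1}$, we have $c_m(x)=0=\operatorname{val}_x(K_2)$. Hence $x\in E_m$.

In a well-ordered set of reals, the predecessors of a point of the $m$-th derived set, $m\ge1$, have order type at least $\omega^m$. So $\mathbb L\cap[0,3)$ has order type at least $\omega^\omega$. It is a proper initial segment of $\mathbb L$, since $3\in\mathbb L$. ∎

## 7. Remaining questions

Theorem 1 computes the linear term of $\mathrm{ex}(\mathcal F,n)$, and the proof of Proposition 7 bounds the error effectively. We do not know whether the eventually periodic term of [KN] is computable. The exact order type of $\mathbb L$ and the true complexity of computing $d(\mathrm{excl}(\mathcal Z))$ also remain open.
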